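# Budgeted applicative similarity: congruence and full abstraction for all graded modalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dal Lago and Gavazzo state that modal applicative similarity is a congruence for every comonadic lax extension that distributes over divergence. We give a counterexample, and show that congruence holds for all base types exactly when the extension is strict. We then define *budgeted* similarity, which is a congruence for every comonadic lax extension. This holds also with algebraic effects, and needs neither strictness nor a distributive law. When divergence is the only effect, budgeted similarity is fully abstract for every grade algebra. Finally, we determine exactly when the original relation is fully abstract.

## 1. Introduction

### Previous results

The main theorem of Dal Lago and Gavazzo [1, Theorem 1] concerns a call-by-value λ-calculus with recursive types and graded modalities. The modalities are interpreted by a comonadic lax extension satisfying a distributive law. The theorem states that applicative similarity and its symmetrisation are compatible and substitutive. The same authors develop the combination with effects in [2].

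Gavazzo [3] had proved compatibility of quantale-valued effectful similarity when grades are quantale endomaps, multiplied by composition. For bisimilarity he assumes an additional continuity condition. Urbat [4] gives a general fibrational congruence theorem for behavioural distances. Abel and Bernardy [5] give logical relations for a normalising graded calculus. All of these are soundness results.

On the side of completeness, Dal Lago, Hoshino and Pistone [6] prove that the logical and observational metrics coincide for a linear calculus over the reals. They also extend part of their theory to real-valued grades. I know of no full abstraction theorem for arbitrary grade algebras.

### New results

1. **The exact range of the congruence theorem (Theorem 1).** Theorem 1 of [1] is false as stated. It holds for all base types if and only if the two lax comonad laws are equalities. In that case it also holds for bisimilarity proper, with no continuity assumption on the grades. Sufficiency for similarity is essentially the argument of [3].
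2. **Congruence without side conditions on the modality (Theorem 2).** Budgeted similarity and bisimilarity are congruences for every comonadic lax extension and every effect relator, with no distributive law. Under the hypotheses of Theorem 1, budgeted similarity contains the original relation.
3. **Full abstraction (Theorem 3).** Suppose divergence is the only effect and base values can be paired. Then budgeted similarity at grade $n$ captures exactly what contexts of grade at most $n$ observe. This holds for every grade algebra, quantale and comonadic lax extension. It includes the calculus of [1].
4. **Classification (Theorem 4).** With divergence as the only effect, the original relation is a fully abstract congruence for all signatures if and only if the extension is strict and satisfies an explicit cancellation law.

I use Howe's method [7] in its relator form [8, 3]. The test argument in Section 5 is in the tradition of Milner's context lemma [9], and the idea of observing tuples comes from [6]. The translation action in Section 4 resembles the resolution of graded monads by strict actions in [10].

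## 2. Setting

### 2.1 Quantales and scalings

A *quantale* $(V,\le,\otimes,k)$ is always commutative, and its unit $k$ is its top element. A *$V$-relation* is a map $\alpha:X\times Y\to V$. Composition is
$$(\alpha;\beta)(x,z)=\bigvee_y\alpha(x,y)\otimes\beta(y,z).$$
The identity is $I$ and the converse is $\alpha^-$. A *pseudometric* is a reflexive, symmetric, transitive $V$-relation.

The Kripke relations of [1] are the $V$-relations for the quantale of up-sets of worlds. So this setting covers both the modal and the metric reading.

A *grade algebra* $J$ is a preordered semiring in which $0$ is least and the joins $j\vee1$ exist. A *scaling* is a family of monotone maps $\varphi_j:V\to V$, for $j\in J$, such that:

- **(S1)** $\varphi_jk=k$ and $\varphi_ja\otimes\varphi_ja'\le\varphi_j(a\otimes a')$.
- **(S2)** $\varphi_ja\le\varphi_ia\otimes\varphi_{i'}a$ whenever $i+i'\le j$.
- **(S3)** $\varphi_1a\le a$ and $\varphi_{ij}a\le\varphi_i\varphi_ja$.

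By (S2), $\varphi_j$ is antitone in $j$. In particular $\varphi_q\bot=\bot$ for $q\ge1$. The scaling is *strict* if both inequalities in (S3) are equalities.

Scalings are the same thing as the comonadic lax extensions of [1]. Indeed, let $\Delta$ be a lax extension of the identity functor, and let $f,g$ be functions. The standard stability argument gives
$$f;\Delta\alpha;g^-\le\Delta(f;\alpha;g^-),\qquad f^-;\Delta(f;\alpha;g^-);g\le\Delta\alpha.$$
Taking $f,g$ to be points shows that $\Delta\alpha(x,y)=\varphi(\alpha(x,y))$, where $\varphi$ is the action of $\Delta$ on relations over a singleton. Read pointwise, the axioms of [1] are then equivalent to (S1)–(S3).

### 2.2 Effects

Let $(T,\eta,(-)^\dagger)$ be a monad on sets. Each $TX$ is an ω-cpo with least element $\mathrm{div}$. We require $f^\dagger\xi$ to be continuous in $f$ and $\xi$, and strict in $\xi$.

A *relator* $L$ lifts $V$-relations on $X\times Y$ to $V$-relations on $TX\times TY$, subject to the usual conditions [3, 8]:

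- **(R1)** $L$ is monotone, $I\le LI$, and $L\alpha;L\beta\le L(\alpha;\beta)$.
- **(R2)** $\alpha(x,y)\le L\alpha(\eta x,\eta y)$.
- **(R3)** If $a\otimes\alpha(x,y)\le L\beta(fx,gy)$ for all $x,y$, then $a\otimes L\alpha(\xi,\zeta)\le L\beta(f^\dagger\xi,g^\dagger\zeta)$.
- **(R4)** $L\alpha(\mathrm{div},\zeta)=k$, and $\bigwedge_NL\alpha(\xi_N,\zeta)\le L\alpha(\bigsqcup_N\xi_N,\zeta)$ for chains $(\xi_N)$.

The distributive law of [1] is a separate condition:

- **(D)** $\varphi_q(L\alpha)\le L(\varphi_q\alpha)$ for all $q\ge1$.

In the *pure case*, $TX=X+\{\mathrm{div}\}$, there are no effect operations, and
$$L\alpha(\mathrm{div},\zeta)=k,\qquad L\alpha(x,\mathrm{div})=\bot,\qquad L\alpha(x,y)=\alpha(x,y).$$
Here (R1)–(R4) hold by inspection. Condition (D) holds because $\varphi_q$ fixes $k$ and $\bot$.

### 2.3 The calculus

We use the calculus of [1], with weakening built into the rules, extended by a possibly empty *signature*. Types are
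$$\tau::=X\mid B\mid\tau\multimap\tau\mid\mu X.\tau\mid\Box_j\tau.$$
A signature provides three things.

- **Base types** $B$. Each has a set of constants $b$ carrying a pseudometric $d$. We extend $d$ by $I$ to all other closed values and to closed terms.
- **Primitives** $p:(B_1,m_1),\dots,(B_r,m_r)\to\sigma$, with $m_l\in J$. Each is interpreted by a map $\hat p$ from tuples of constants to closed values of type $\sigma$, satisfying
$$\bigotimes_l\varphi_{m_l}d(b_l,b'_l)\le d(\hat p\,\vec b,\hat p\,\vec b').\tag{P}$$
- **Effect operations** $\mathrm{op}$ of arity $r\ge1$. Each is given by an element $g_{\mathrm{op}}\in T\{1,\dots,r\}$.

The values $v,w,u$ are the variables, the constants and the first three constructs in the table below. The other constructs are terms, written $t,s,c$. An *expression* $e$ is a value or a term. Expressions carry type annotations, which we omit.

Constants are typable in every environment, and $\Gamma,x:_j\tau\vdash x:\tau$ if $j\ge1$. In each remaining rule, the environments $\Gamma_l$ have the same typed variables as the conclusion's environment $\Gamma$.

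| Conclusion | Premises | $\Gamma\ge$ | $G(\vec a)$ |
|---|---|---|---|
| $\lambda x.t:\tau\multimap\sigma$ | $\Gamma_1,x:_1\tau\vdash t:\sigma$ | $\Gamma_1$ | $a_1$ |
| $\mathrm{fold}\,v:\mu X.\tau$ | $\Gamma_1\vdash v:\tau[\mu X.\tau/X]$ | $\Gamma_1$ | $a_1$ |
| $[v]:\Box_j\tau$ | $\Gamma_1\vdash v:\tau$ | $j\Gamma_1$ | $\varphi_ja_1$ |
| $\mathrm{ret}\,v:\tau$ | $\Gamma_1\vdash v:\tau$ | $\Gamma_1$ | $a_1$ |
| $\mathrm{unfold}\,v:\tau[\mu X.\tau/X]$ | $\Gamma_1\vdash v:\mu X.\tau$ | $\Gamma_1$ | $a_1$ |
| $v\,w:\sigma$ | $\Gamma_1\vdash v:\tau\multimap\sigma$; $\Gamma_2\vdash w:\tau$ | $\Gamma_1+\Gamma_2$ | $a_1\otimes a_2$ |
| $\mathrm{let}\ x=t\ \mathrm{in}\ s:\sigma$ | $\Gamma_1\vdash t:\tau$; $\Gamma_2,x:_j\tau\vdash s:\sigma$ | $(j\vee1)\Gamma_1+\Gamma_2$ | $\varphi_{j\vee1}a_1\otimes a_2$ |
| $\mathrm{let}\ [x]=v\ \mathrm{in}\ s:\sigma$ | $\Gamma_1\vdash v:\Box_j\tau$; $\Gamma_2,x:_{ij}\tau\vdash s:\sigma$ | $i\Gamma_1+\Gamma_2$ | $\varphi_ia_1\otimes a_2$ |
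| $p(\vec v):\sigma$ | $\Gamma_l\vdash v_l:B_l$ | $\sum m_l\Gamma_l$ | $\bigotimes\varphi_{m_l}a_l$ |
| $\mathrm{op}(\vec t\,):\tau$ | $\Gamma_l\vdash t_l:\tau$ | each $\Gamma_l$ | $\bigwedge a_l$ |

The last column is used in Section 2.4. The coefficient of $\Gamma_l$ is the *multiplier* of premise $l$; it is $1$ if none is shown.

A *context* $C$ is a typing derivation of a closed term with one hole for a term, possibly under binders. Its *grade* is the product of the multipliers along the path from the root to the hole.

A closed term evaluates to $|t|=\bigsqcup_N|t|_N$, where $|t|_0=\mathrm{div}$ and
$$\begin{aligned}
&|\mathrm{ret}\,v|_{N+1}=|\mathrm{unfold}(\mathrm{fold}\,v)|_{N+1}=\eta v,\qquad |p(\vec b)|_{N+1}=\eta(\hat p\,\vec b),\\
&|(\lambda x.t)v|_{N+1}=|\mathrm{let}\ [x]=[v]\ \mathrm{in}\ t|_{N+1}=|t[v/x]|_N,\\
&|\mathrm{let}\ x=t\ \mathrm{in}\ s|_{N+1}=(v\mapsto|s[v/x]|_N)^\dagger|t|_N,\\
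&|\mathrm{op}(\vec t\,)|_{N+1}=(l\mapsto|t_l|_N)^\dagger g_{\mathrm{op}}.
\end{aligned}$$
By continuity, the same equations hold without indices.

### 2.4 Simulations and compositionality

Relations on expressions compare two values, or two terms, with the same environment and type. A *closed relation* $R$ compares closed expressions. Its *open extension* is
$$R^\circ(e,e')=\bigwedge_\gamma R(e\gamma,e'\gamma),$$
where $\gamma$ ranges over substitutions of closed values.

A relation $A$ on open expressions is *compatible* if it is reflexive on variables and constants, and
$$G\big(A(e_1,e_1'),\dots,A(e_r,e_r')\big)\le A\big(K(\vec e),K(\vec e\,')\big)$$
for every instance of the typing rule of a construct $K$. A compatible relation is reflexive, by induction on expressions.

The relation $A$ is *substitutive* if, for all closed values $v,w$,
$$A_{\Gamma,x:_j\tau}(e,e')\otimes\varphi_jA(v,w)\le A_\Gamma(e[v/x],e'[w/x]).$$

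Call a closed relation $R$ *compositional* if it is transitive and $R^\circ$ is compatible and substitutive. Compositional relations are closed under arbitrary meets and under converse. If $\varphi$ is strict and $R$ is compositional, induction on a context $C$ of grade $m$ gives
$$\varphi_mR^\circ(t,s)\le R(C[t],C[s]).\tag{1}$$

Define a monotone operator $F$ on closed relations:
$$\begin{aligned}
FR(t,s)&=LR(|t|,|s|)&&\text{on terms},\\
FR(b,b')&=d(b,b')&&\text{at }B,\\
FR(v,w)&=\textstyle\bigwedge_uR(vu,wu)&&\text{at }\tau\multimap\sigma,\\
FR(v,w)&=R(\mathrm{unfold}\,v,\mathrm{unfold}\,w)&&\text{at }\mu X.\tau,\\
FR([v],[w])&=\varphi_jR(v,w)&&\text{at }\Box_j\tau.
\end{aligned}$$
A *simulation* is a closed relation with $R\le FR$. *Similarity* $\delta$ is the greatest simulation. *Bisimilarity* is the greatest symmetric simulation.

In [1], folded values are compared through their contents. This gives the same fixed points whenever (R2) is an equality, as it is in the pure case. The relation called bisimilarity in [1] is $\delta\wedge\delta^-$.

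From (R1), (S1) and the pseudometric laws we obtain
$$I\le FI,\qquad FR;FR'\le F(R;R').\tag{2}$$
Thus $d$ is a simulation, and simulations are closed under joins and composition.

## 3. When modal similarity is a congruence

### A counterexample

Take the calculus of [1], with no base types and no effect operations. Let $J=[0,\infty]$ and take one world, so that $V$ is the two-element quantale. Put
$$\varphi_ja=a\quad(j\ge1),\qquad\varphi_ja=\text{true}\quad(j<1).$$
Conditions (S1), (S2) and (D) are immediate. For (S3), if $i,j\ge1$ then $\varphi_{ij}a=a=\varphi_i\varphi_ja$, and otherwise $\varphi_i\varphi_ja$ is true. So all hypotheses of [1] hold.

Let $u$ be a closed value of some type $\sigma$, and let $\Omega:\sigma$ be a divergent term, definable using recursive types. Put $v=\lambda x.\mathrm{ret}\,x$ and $w=\lambda x.\Omega$. The values $[v]$ and $[w]$ are mutually similar at $\Box_{1/2}(\sigma\multimap\sigma)$. Compatibility of box elimination with $i=2$ would relate
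$$\mathrm{let}\ [x]=[v]\ \mathrm{in}\ x\,u\qquad\text{and}\qquad\mathrm{let}\ [x]=[w]\ \mathrm{in}\ x\,u.$$
The first converges and the second diverges. So neither $\delta$ nor $\delta\wedge\delta^-$ is compatible.

The same failure occurs for ordinary bounded metrics. Take $V=([0,1],\ge)$ with truncated addition, and $\varphi_ja=\min(1,ja)$. The same two terms, typed with $j=2$ and $i=1/2$, would have distance at most $1/2$. Their distance is $1$.

These examples concern the statement in [1]; I make no claim about the formulation in [2]. The sensitivity and masking extensions of [1] are strict, so the following theorem confirms its applications to them.

**Theorem 1.** Let $\varphi$ be a scaling.

(a) If $\varphi$ is strict and (D) holds, then $\delta$, $\delta\wedge\delta^-$ and bisimilarity are compositional.

(b) If $\delta^\circ$ is compatible for every signature in the pure case, then $\varphi$ is strict.

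The proof of (a) uses (P) only through the following consequence of (P) and (R2). This matters in Section 4.
$$\bigotimes_l\varphi_{m_l}d(b_l,b_l')\le Ld\big(\eta(\hat p\,\vec b),\eta(\hat p\,\vec b')\big).\tag{P′}$$

### Howe's construction

Assume the hypotheses of (a), and let $R\ge d$ be a transitive simulation. Define $H(e,-)$ by structural recursion on $e$:
$$H(e,e'')=\bigvee_{e'}\hat H(e,e')\otimes R^\circ(e',e'').$$
If $e$ is a variable or a constant, then $\hat H(e,e')=I(e,e')$. Otherwise $\hat H(e,e')$ is the join of the elements $G(H(e_1,e_1'),\dots,H(e_r,e_r'))$, taken over the rule instances deriving both $e=K(\vec e)$ and $e'=K(\vec e\,')$.

Since $R^\circ$ is reflexive, $\hat H\le H$. So $H$ is compatible, and hence reflexive. Since $R^\circ$ is transitive, $H;R^\circ\le H$, and therefore $R^\circ\le H$.

Adding variables to the environment does not decrease $H$. This follows by induction on $e$, giving the new variables grade $0$ in the premises.

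**Lemma 1.** $H$ is substitutive.

*Proof.* Put $h=H(v,w)$ and use induction on $e$. We have $R^\circ(e',e'')\le R^\circ(e'[w/x],e''[w/x])$ and $H;R^\circ\le H$. So it suffices to prove
$$\hat H_{\Gamma,x:_j\tau}(e,e')\otimes\varphi_jh\le H_\Gamma(e[v/x],e'[w/x]).$$
If $e=e'=x$, then $j\ge1$, so $\varphi_jh\le h\le H_\Gamma(v,w)$. The other cases of variables and constants are trivial.

Now consider a rule instance in which $x$ has grade $j_l$ in premise $l$. We claim that
$$G(a_1,\dots,a_r)\otimes\varphi_jh\le G(a_1\otimes\varphi_{j_1}h,\dots,a_r\otimes\varphi_{j_r}h).$$
For $\mathrm{op}$ this follows from $j\ge j_l$. For the other rules, $j\ge\sum m_lj_l$, where the $m_l$ are the multipliers. Then (S2) gives $\varphi_jh\le\bigotimes\varphi_{m_lj_l}h$, while (S3) and (S1) give
$$\varphi_{m_l}a_l\otimes\varphi_{m_lj_l}h\le\varphi_{m_l}(a_l\otimes\varphi_{j_l}h).$$
This proves the claim. Take $a_l=H(e_l,e_l')$, and apply the induction hypothesis and compatibility. ∎

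**Lemma 2.** The closed part of $H$ is a simulation.

*Proof.* **Values.** We have $\hat H\le FH$ on values. At base and box types this is immediate from the definitions. At function and recursive types it follows from $\hat H\le H$ and compatibility. By (2), on values,
$$H=\hat H;R\le FH;FR\le F(H;R)\le FH.$$

**Terms.** By (R4), it suffices to prove $H(t,s)\le LH(|t|_N,|s|)$ by induction on $N$. The case $N=0$ also follows from (R4). We will repeatedly use
$$LH;LR\le LH,\tag{3}$$
which follows from (R1). By (3) and $R\le FR$, the induction step reduces to
$$\hat H(t,s)\le LH(|t|_{N+1},|s|).$$
We check each rule.

*Return.* Use (R2).

*Application.* Let $t=(\lambda x.c)v$ and $s=f\,v'$. The element $H(\lambda x.c,f)\otimes H(v,v')$ is a join of elements
$$H(c,c')\otimes H(v,v')\otimes R(\lambda x.c',f).$$
Since $\varphi_1=\mathrm{id}$, Lemma 1 and the induction hypothesis bound the product of the first two factors by $LH(|c[v/x]|_N,|c'[v'/x]|)$. Since $R$ is a simulation, the last factor is at most $LR(|c'[v'/x]|,|f\,v'|)$. Apply (3).

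*Unfolding.* We have $H(\mathrm{fold}\,v,u)=\bigvee_{v'}H(v,v')\otimes R(\mathrm{fold}\,v',u)$. Each element of this join is at most $LH(\eta v,\eta v')\otimes LR(\eta v',|\mathrm{unfold}\,u|)$. Apply (3).

*Box elimination.* Let $c,c'$ be the two bodies. The value case, the equality $\varphi_i\varphi_j=\varphi_{ij}$ and Lemma 1 give
$$\varphi_iH([v],[v'])\otimes H(c,c')\le\varphi_{ij}H(v,v')\otimes H(c,c')\le H(c[v/x],c'[v'/x]).$$
Apply the induction hypothesis.

*Sequencing.* Let $t=\mathrm{let}\ x=t_1\ \mathrm{in}\ c$ and $s=\mathrm{let}\ x=s_1\ \mathrm{in}\ c'$. Put $q=j\vee1$ and $a=H(c,c')$. Since $\varphi_q\le\varphi_j$, Lemma 1 and the induction hypothesis give, for all $v,w$,
$$a\otimes\varphi_qH(v,w)\le LH(|c[v/x]|_N,|c'[w/x]|).$$
The induction hypothesis and (D) give $\varphi_qH(t_1,s_1)\le L(\varphi_qH)(|t_1|_N,|s_1|)$. Apply (R3) with $\alpha=\varphi_qH$.

*Primitives.* Use $H\le d$ on constants, then (P′), then $d\le H$.

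*Operations.* Use the induction hypothesis and (R3), with $\alpha=I$ and $a=\bigwedge_lH(t_l,s_l)$. Here $LI(g_{\mathrm{op}},g_{\mathrm{op}})=k$ by (R1). ∎

### Proof of Theorem 1

(a) The usual proof for bisimilarity takes the transitive closure of $H$. That is problematic here because $\varphi_j$ need not preserve joins. We use an extremal argument instead.

Let $R_0$ be any simulation, and let $S$ be the least compositional relation above $R_0\vee d$. We claim that $S$ is a simulation.

Let $R$ be the greatest simulation below $S$. Then $R\ge R_0\vee d$. Also $R;R$ is a simulation below $S$, so $R$ is transitive. Form $H$ from $R$.

Induction on expressions gives $H\le S^\circ$, because $S^\circ$ is compatible and transitive. By Lemma 2 and the maximality of $R$, the closed part of $H$ is below $R$. By Lemma 1 with $v=w$, we have $H(e,e')\le H(e\gamma,e'\gamma)$ for every $\gamma$. Hence $H\le R^\circ$, and so $H=R^\circ$. Thus $R$ is compositional. By the minimality of $S$ we get $S=R$, which proves the claim.

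Taking $R_0=\delta$ gives $S=\delta$. If $R_0$ is bisimilarity, then $S^-$ is also a compositional relation above $R_0\vee d$. So $S$ is symmetric, and hence $S=R_0$. Closure under meets and converse handles $\delta\wedge\delta^-$.

(b) Given $a\in V$, take a base type $B$ with two constants $b,b'$ at distance $a$. Then $\delta([b],[b'])=\varphi_ja$ at type $\Box_jB$.

Apply $\lambda x.\mathrm{ret}[x]:B\multimap\Box_1B$ to $b$ and to $b'$. Compatibility gives $a\le\varphi_1a$.

Eliminate $[b],[b']:\Box_jB$ with multiplier $i$ and body $\mathrm{ret}[x]:\Box_{ij}B$. Compatibility gives $\varphi_i\varphi_ja\le\varphi_{ij}a$. ∎

## 4. Budgeted similarity

The counterexample arises because a box applies $\varphi_j$ before we know how much the context will amplify it. We therefore record the grade available to the observer, its *budget*, and apply $\varphi$ only at base types.

*Budget data* consist of a quantale $Q$, a relator $L$ on $Q$-relations, and closed $Q$-relations $d_n$ for $n\in J$. Each $d_n$ is a pseudometric on constants and is $I$ elsewhere. We require:

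- **(B1)** $d_n\le d_{n_1}\otimes d_{n_2}$ pointwise whenever $n_1+n_2\le n$.
- **(B2)** $\bigotimes_ld_{nm_l}(b_l,b_l')\le d_n(\hat p\,\vec b,\hat p\,\vec b')$ for each primitive $p$ and each $n\ge1$.

Every scaling supplies such data. Call $\varepsilon:V\to Q$ a *translation* if it is monotone and preserves $\otimes$, $k$ and $\bot$. The identity is an example. The *standard data* for $\varepsilon$ are given on constants by
$$d_n=\varepsilon\varphi_nd.$$
These are pseudometrics by (S1), and (B1) follows from (S2). For (B2), apply $\varepsilon$ to
$$\bigotimes_l\varphi_{nm_l}d(b_l,b_l')\le\varphi_n\Big(\bigotimes_l\varphi_{m_l}d(b_l,b_l')\Big)\le\varphi_nd(\hat p\,\vec b,\hat p\,\vec b').$$
If the result type is not a base type, use also that $\varepsilon\varphi_n$ preserves $k$ and $\bot$ for $n\ge1$.

**Definition.** A *budgeted simulation* is a family $(R_n)_{n\in J}$ of closed $Q$-relations such that
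$$\begin{aligned}
R_n(e,e')&\le R_{n_1}(e,e')\otimes R_{n_2}(e,e')&&\text{if }n_1+n_2\le n,\\
R_n(t,s)&\le LR_n(|t|,|s|)&&\text{if }n\ge1,\\
R_n(b,b')&\le d_n(b,b')&&\text{at }B,\\
R_n(v,w)&\le R_n(vu,wu)&&\text{at }\tau\multimap\sigma,\text{ for all }u,\\
R_n(v,w)&\le R_n(\mathrm{unfold}\,v,\mathrm{unfold}\,w)&&\text{at }\mu X.\tau,\\
R_n([v],[w])&\le R_{nj}(v,w)&&\text{at }\Box_j\tau.
\end{aligned}$$
We call the first condition *splitting*. *Budgeted similarity* $\rho$ is the greatest budgeted simulation. *Budgeted bisimilarity* is the greatest symmetric one.

Let $\tilde Q$ be the set of maps $f:J\to Q$ such that $f(n)\le f(n_1)\otimes f(n_2)$ whenever $n_1+n_2\le n$. These maps are antitone. The set $\tilde Q$ contains the constant map $k$ and is closed under pointwise joins and pointwise $\otimes$. So it is a quantale, although its meets need not be pointwise.

Put
$$(\psi_jf)(n)=f(nj).$$
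The two distributive laws of $J$ give $\psi_jf\in\tilde Q$ and (S2). Condition (S1) holds with equality. Finally, $\psi_1=\mathrm{id}$ and $(\psi_i\psi_jf)(n)=f(nij)=(\psi_{ij}f)(n)$. Thus $\psi$ is always a strict scaling.

A family $(R_n)$ that satisfies splitting is exactly a $\tilde Q$-relation. Its open extension is formed in $\tilde Q$.

**Theorem 2.** For all budget data, and in particular for the standard data of any scaling, the relations $\rho$, $\rho\wedge\rho^-$ and budgeted bisimilarity are compositional with respect to $\psi$. Consequently:

(a) If $C$ has grade $m$, then $\rho^\circ_{nm}(t,s)\le\rho_n(C[t],C[s])$.

(b) If $x_1:_{j_1}\tau_1,\dots,x_r:_{j_r}\tau_r\vdash t$, then
$$\bigotimes_l\rho_{nj_l}(v_l,w_l)\le\rho_n\big(t[\vec v/\vec x],t[\vec w/\vec x]\big).$$

Moreover, if $\varphi$ is strict and (D) holds, then $\varphi_n\delta\le\rho_n$ for the standard data with $\varepsilon=\mathrm{id}$. In particular $\delta\le\rho_1$.

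*Proof.* For a $\tilde Q$-relation $\alpha$, write $\alpha_n(x,y)=\alpha(x,y)(n)$. Let $\tilde L\alpha(\xi,\zeta)$ be the join of all $f\in\tilde Q$ such that $f(n)\le L\alpha_n(\xi,\zeta)$ for every $n\ge1$. Joins are pointwise, so for $f\in\tilde Q$,
$$f\le\tilde L\alpha(\xi,\zeta)\iff f(n)\le L\alpha_n(\xi,\zeta)\text{ for all }n\ge1.\tag{4}$$

We check that $\tilde L$ is a relator. The conclusion of each of (R1)–(R4) has $\tilde L$ on its right side. By (4), it suffices to verify it at each $n\ge1$. At such $n$ we have $(\tilde L\alpha)_n\le L\alpha_n$. Identities, composition and $\otimes$ are computed componentwise, and a meet in $\tilde Q$ is below the pointwise meet. So each axiom follows from the same axiom for $L$, applied to the $n$-th components.

Condition (D) holds for $\psi$ and $\tilde L$ automatically. If $q,n\ge1$ then $nq\ge1$, so
$$(\psi_q\tilde L\alpha)_n=(\tilde L\alpha)_{nq}\le L\alpha_{nq}=L\big((\psi_q\alpha)_n\big),$$
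and (4) applies.

By (B1), the family $(d_n)$ is a $\tilde Q$-pseudometric. It satisfies (P′) by (B2), (R2) and (4).

By (4), the simulations for $(\tilde Q,\psi,\tilde L,(d_n))$ are exactly the budgeted simulations. Theorem 1(a) therefore gives compositionality. Statement (a) is then (1). Statement (b) follows from reflexivity and repeated substitutivity.

For the last claim, $(\varphi_n\delta)_n$ is a budgeted simulation. Splitting is (S2), the term clause follows from (D), and the box clause follows from strictness. The other clauses follow from monotonicity of $\varphi_n$. ∎

Dropping (D) is a real gain. Take $V=([0,1],\ge)$ with truncated addition, $J=\mathbb N$, and the scaling $\varphi_na=\min(1,n\lceil2a\rceil/2)$. Then (D) fails for the Wasserstein relator of [3]. To see this, compare a point mass with the uniform distribution on two points at distances $1/4$ and $3/4$ from it. At $q=1$, condition (D) would require $1/2\ge3/4$.

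## 5. Full abstraction

From now on we work in the pure case. We observe termination at every type, and the distance between results at the types $\Box_mB$. Put
$$o([b],[b'])=\varphi_md(b,b')\quad\text{at }\Box_mB,$$
and $o=k$ at all other types. For closed terms define
$$\mathrm{obs}(t,s)=Lo(|t|,|s|).$$
A context can observe a result of type $B$ by boxing it at grade $1$.

A signature *has pairs* if, for all base types $B_1,B_2$ and grades $m_1,m_2$, it contains a primitive
$$\mathrm{pair}:(B_1,m_1),(B_2,m_2)\to B$$
into a base type, for which (P) is an equality. Any signature can be enlarged to one with pairs, since $\varphi_{m_1}d\otimes\varphi_{m_2}d$ is a pseudometric on pairs of constants. The empty signature, which gives the calculus of [1], has pairs vacuously.

A translation $\varepsilon$ is *exact* if, for all nonempty $S,S'\subseteq V$,
$$\bigwedge\varepsilon(S\otimes S')=\bigwedge\varepsilon(S)\otimes\bigwedge\varepsilon(S'),$$
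where $S\otimes S'$ is the set of elementwise products. The identity is exact when $V$ is a frame, and when $V$ is $[0,\infty]$ with addition or maximum.

Every $V$ has a *canonical* exact translation. Let $W$ be the set of nonempty up-sets of $V$, ordered by inclusion, with product $U\cdot U'={\uparrow}(U\otimes U')$. Its unit $\{k\}$ is its least element, so $W$ is a monoidal Kripke frame in the sense of [1].

Let $Q$ consist of the nonempty up-sets of $W$, ordered by inclusion. The product of two of them is the upward closure of their elementwise product. This is a quantale with unit $W$ and bottom $\{V\}$. Put
$$\varepsilon(a)=\{U\in W:a\in U\}.$$
Then $\bigwedge\varepsilon(S)$ is the principal up-set generated by ${\uparrow}S$. Exactness, which includes preservation of $\otimes$, follows from ${\uparrow}S\cdot{\uparrow}S'={\uparrow}(S\otimes S')$.

**Theorem 3.** Let $J$, $V$ and $\varphi$ be arbitrary, and let the signature have pairs. Let $\rho$ be budgeted similarity for the standard data of an exact translation $\varepsilon$. Then for all terms $\Gamma\vdash t,s:\tau$ and all $n\in J$,
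$$\rho^\circ_n(t,s)=\bigwedge\big\{\varepsilon\,\mathrm{obs}(C[t],C[s]) : C\text{ has grade}\le n\big\}.$$
In particular, for the canonical translation, ${\uparrow}a\in\rho_n^\circ(t,s)$ if and only if $a\le\mathrm{obs}(C[t],C[s])$ for every context $C$ of grade at most $n$.

For the calculus of [1], take $V=Q=\{\text{false},\text{true}\}$. The theorem then says that $\rho^\circ_n$ is the contextual preorder for contexts of grade at most $n$. At the top grade it is Morris's contextual preorder.

### Tests

For closed expressions, let $D_n(e,e')\subseteq V$ be the least family of sets satisfying the following rules. Its elements are the outcomes of finite tests with budget $n$.

- **(T0)** $k\in D_n(e,e')$.
- **(T1)** $\varphi_nd(b,b')\in D_n(b,b')$.
- **(T2)** $D_{nj}(v,w)\subseteq D_n([v],[w])$ at $\Box_j\tau$.
- **(T3)** At function types, $D_n(vu,wu)\subseteq D_n(v,w)$. At recursive types, $D_n(\mathrm{unfold}\,v,\mathrm{unfold}\,w)\subseteq D_n(v,w)$.
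- **(T4)** Suppose $n\ge1$ and $|t|=v$. If $|s|=w$, then $D_n(v,w)\subseteq D_n(t,s)$. If $s$ diverges, then $\bot\in D_n(t,s)$.
- **(T5)** For values, $D_{n_1}(v,w)\otimes D_{n_2}(v,w)\subseteq D_n(v,w)$ whenever $n_1+n_2\le n$.

Let $E_n\subseteq D_n$ be the family generated without (T5).

To treat open terms, abstract a variable $y:_j\tau$ by passing from $t$ to
$$\mathrm{ret}(\lambda z.\mathrm{let}\ [y]=z\ \mathrm{in}\ t),\qquad z:\Box_j\tau.$$
Abstracting all variables gives a closed term $t^\lambda$, obtained from $t$ by a context of grade $1$.

On terms, $D_n$ depends only on the results of evaluation, and it equals $\{k\}$ unless $n\ge1$. Applying (T4) and (T3) once for each variable, with argument $[\gamma(y)]$, therefore gives
$$D_n(t\gamma,s\gamma)\subseteq D_n(t^\lambda,s^\lambda),\qquad E_n(t\gamma,s\gamma)\subseteq E_n(t^\lambda,s^\lambda).\tag{5}$$

**Lemma 3 (definability).** Let $a\in D_n(t^\lambda,s^\lambda)$ with $a\ne k$. Suppose that the signature has pairs, or that $a\in E_n(t^\lambda,s^\lambda)$. Then $\mathrm{obs}(C[t],C[s])\le a$ for some context $C$ of grade at most $n$.

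*Proof.* We prove two statements, for $a\ne k$, by simultaneous induction on the rules.

- If $a\in D_n(v,w)$, there is a term $x:_n\tau\vdash c$ with $\mathrm{obs}(c[v/x],c[w/x])\le a$.
- If $a\in D_n(t,s)$ for closed terms, then $n\ge1$, and there is a term $x:_n\tau\vdash c$ with $\mathrm{obs}(\mathrm{let}\ x=t\ \mathrm{in}\ c,\ \mathrm{let}\ x=s\ \mathrm{in}\ c)\le a$.

The second statement, applied to $t^\lambda$ and $s^\lambda$, gives a context of grade $n\vee1\le n$, as required.

*(T1).* Take $c=\mathrm{ret}[x]:\Box_nB$.

*(T2).* Given $y:_{nj}\tau\vdash c'$, take $\mathrm{let}\ [y]=x\ \mathrm{in}\ c'$ with multiplier $n$.

*(T3).* The induction hypothesis gives $n\ge1$ and a term $c'$ in a variable $y$ of grade $n$. Take $\mathrm{let}\ y=x\,u\ \mathrm{in}\ c'$ or $\mathrm{let}\ y=\mathrm{unfold}\,x\ \mathrm{in}\ c'$. This uses $x$ at grade $n\vee1\le n$.

*(T4).* If both terms converge, use the induction hypothesis. Otherwise take any closed convergent $c$.

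*(T5).* Let $a=a_1\otimes a_2$. If one factor is $k$, use the term for the other factor; this is typable because $n_1,n_2\le n$.

Otherwise we have terms $c_1,c_2$ whose observations are at most $a_1,a_2$, and hence differ from $k$. So both $c_l[v/x]$ converge. If some $c_l[w/x]$ diverges, use that $c_l$, whose observation is $\bot$. In the remaining case each $c_l$ must have a type $\Box_{m_l}B_l$. Take
$$\begin{aligned}
&\mathrm{let}\ y_1=c_1\ \mathrm{in}\ \mathrm{let}\ y_2=c_2\ \mathrm{in}\ \mathrm{let}\ [z_1]=y_1\ \mathrm{in}\ \mathrm{let}\ [z_2]=y_2\ \mathrm{in}\\
&\qquad\mathrm{let}\ z=\mathrm{pair}(z_1,z_2)\ \mathrm{in}\ \mathrm{ret}[z]\quad:\ \Box_1B.
\end{aligned}$$
This term uses $x$ at grade $n_1+n_2\le n$. Its observation is at most $\varphi_1(a_1\otimes a_2)\le a$. ∎

### Proof of Theorem 3

Write $M_n(t,s)$ for the right side of the claimed equality.

**Soundness.** The term, box and base clauses give $\rho_1\le\varepsilon\,\mathrm{obs}$ on closed terms. If $C$ has grade $m\le n$, Theorem 2(a) yields
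$$\rho_n^\circ(t,s)\le\rho_m^\circ(t,s)\le\rho_1(C[t],C[s])\le\varepsilon\,\mathrm{obs}(C[t],C[s]).$$
So $\rho^\circ_n\le M_n$.

**Completeness.** Put $R_n(e,e')=\bigwedge\varepsilon(D_n(e,e'))$. We show that $R$ is a budgeted simulation. All clauses except splitting follow directly from (T1)–(T4). Splitting on values follows from (T5) and exactness, since the sets $D_n$ are nonempty.

For splitting on terms, inspect (T0) and (T4). The element $R_n(t,s)$ equals:

- $k$, if $n\not\ge1$ or $t$ diverges;
- $\bot$, if $n\ge1$, $t$ converges and $s$ diverges;
- $R_n(v,w)$, if $n\ge1$, $|t|=v$ and $|s|=w$.

Let $n_1+n_2\le n$. In the first case $R_{n_1}(t,s)=R_{n_2}(t,s)=k$. The second case is trivial. In the third case, use splitting on values together with $R_{n_l}(v,w)\le R_{n_l}(t,s)$. Hence $R\le\rho$.

Now let $t,s$ be open terms. By (5), the element $R(t^\lambda,s^\lambda)$ of $\tilde Q$ is below $R(t\gamma,s\gamma)\le\rho(t\gamma,s\gamma)$ for every $\gamma$. It is therefore below their meet $\rho^\circ(t,s)$ in $\tilde Q$. Lemma 3 gives
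$$M_n(t,s)\le R_n(t^\lambda,s^\lambda)\le\rho_n^\circ(t,s).\qquad∎$$

## 6. When the original relation is fully abstract

Call $a\in V$ a *valid bound* for terms $t,s$ if
$$\varphi_na\le\mathrm{obs}(C[t],C[s])$$
for every $n$ and every context $C$ of grade $n$. Call $\delta$ *fully abstract* if the valid bounds for $t,s$ are always exactly the elements below $\delta^\circ(t,s)$. This says that the metric preservation bound of [1] is optimal for every pair of terms.

**Theorem 4.** In the pure case, $\delta$ is compositional and fully abstract for every signature if and only if $\varphi$ is strict and satisfies the following law.

> **(★)** Let $j\in J$, $a\in V$ and $\emptyset\ne S\subseteq V$. Suppose that $\varphi_na\le\varphi_{nj}h$ for all $h\in S$ and all $n$ with $n\ge1$ and $nj\ge1$. Then $a\le\varphi_j(\bigwedge S)$.

No pairing assumption is made here.

*Proof of sufficiency.* Theorem 1 gives compositionality. By (1) and $\delta\le\mathrm{obs}$, every $a\le\delta^\circ(t,s)$ is valid.

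Applying (★) to $a=\bigwedge_{h\in S}\varphi_jh$ shows that $\varphi_j$ preserves nonempty meets. Hence $F$ does too. It follows that $\delta=\bigwedge_N\delta^N$, where $\delta^0$ is constantly $k$ and $\delta^{N+1}=F\delta^N$. Put $\theta_n(e,e')=\bigwedge E_n(e,e')$.

**Claim.** For all closed $e,e'$ and all $j,a$: if $\varphi_na\le\theta_{nj}(e,e')$ for every $n\ge1$, then $a\le\varphi_j\delta^N(e,e')$.

We use induction on $N$. The case $N=0$ is trivial. For the step from $N$ to $N+1$ there are four cases.

- *Base types.* Take $n=1$ and use (T1).
- *Type $\Box_i\tau$.* Use (T2), the induction hypothesis at grade $ji$, and $\varphi_{ji}=\varphi_j\varphi_i$.
- *Function and recursive types.* Use (T3), the induction hypothesis, and preservation of meets. The empty meet is preserved by (S1).
- *Terms $t,s$.* Put $h=\delta^{N+1}(t,s)$. By (★), it suffices to show $\varphi_na\le\varphi_{nj}h$ when $n\ge1$ and $nj\ge1$.

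  If $t$ diverges, then $h=k$. If only $s$ diverges, then $\varphi_na\le\theta_{nj}(t,s)=\bot$. Otherwise let $|t|=v$ and $|s|=w$. For every $n'\ge1$,
  $$\varphi_{n'}(\varphi_na)=\varphi_{n'n}a\le\theta_{n'nj}(t,s)\le\theta_{n'nj}(v,w).$$
  The induction hypothesis, applied to the element $\varphi_na$ and the grade $nj$, gives $\varphi_na\le\varphi_{nj}\delta^N(v,w)=\varphi_{nj}h$.

This proves the claim.

Now let $a$ be valid for $t,s$. Lemma 3, antitonicity of $\varphi_n$ in $n$, and (5) give $\varphi_na\le\theta_n(t\gamma,s\gamma)$ for all $n$ and $\gamma$. The claim with $j=1$ yields $a\le\delta^\circ(t,s)$.

*Proof of necessity.* Strictness follows from Theorem 1(b). Let $j,a,S$ satisfy the hypothesis of (★).

Take a single base type $B$ with constants $S\times\{0,1\}$. Put $d((h,0),(h,1))=h$, and put distance $\bot$ between constants with different first components. Take a single primitive $\mathrm{swap}:(B,1)\to B$, interpreted by the isometry $u\mapsto\bar u$ that flips the second component. Define
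$$f=\lambda x.\mathrm{ret}\,x,\qquad g=\lambda x.\mathrm{swap}(x),\qquad t=\mathrm{ret}[f],\qquad s=\mathrm{ret}[g],$$
with $t,s:\Box_j(B\multimap B)$. Then $\delta(t,s)=\varphi_j(\bigwedge S)$. So it suffices to show that $a$ is a valid bound for $t,s$.

Fix a context $C$ of grade $m$. We apply Theorem 2 with $Q=\{\text{false},\text{true}\}$ and with the following relations on constants:
$$d_n(u,u')\iff\varphi_ma\le\varphi_nd(u,u').$$
Each $d_n$ is reflexive and symmetric. It is either total or relates only constants with the same first component, so it is also transitive. The family is antitone in $n$ and invariant under swapping. Thus (B1) and (B2) hold.

Let $R_n$ contain exactly the following pairs:

- $(t,s)$, if $n\le m$;
- $([f],[g])$, if $m\ge1$ and $n\le m$;
- $(f,g)$ and all $(fu,gu)$, if $m\ge1$ and $n\le mj$;
- all $(u,\bar u)$, if $m\ge1$, $mj\ge1$ and $n\le mj$.

This is a budgeted simulation. The base clause holds because the hypothesis of (★) gives $\varphi_ma\le\varphi_{mj}h\le\varphi_nh$ for all $h\in S$. The other clauses hold by construction.

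By Theorem 2(a), $\rho_1(C[t],C[s])$ holds. So if $C[t]$ converges, then $C[s]$ converges. If moreover their results are $[u],[u']:\Box_iB$, then $d_i(u,u')$ holds. In every case $\varphi_ma\le\mathrm{obs}(C[t],C[s])$. Hence $a$ is valid. ∎

**Sensitivity.** Let $V=([0,\infty],\ge,+)$, let $J$ be $[0,\infty]$ or $\mathbb N\cup\{\infty\}$, and let $\varphi_ja=ja$ with $0\cdot\infty=0$. This scaling is strict. Law (★) is trivial for $j=0$. For $j>0$, choose a finite $n\ge1$ with $nj\ge1$ and cancel it. So the applicative distance is fully abstract for every signature, in the presence of recursive types. This is a coinductive counterpart of the coincidence theorem in [6].

**Information flow.** Consider the masking extension of [1] on the levels $\{\mathtt{low},\mathtt{high}\}$. No grade $n$ satisfies $n\cdot\mathtt{high}\ge1$. So (★) would force $\varphi_{\mathtt{high}}$ to be constantly $k$, which it is not.

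Concretely, $\delta$ separates $\mathrm{ret}[\lambda x.\mathrm{ret}\,x]$ from $\mathrm{ret}[\lambda x.\Omega]$ at the high world when the boxes have grade $\mathtt{high}$. No context separates them, and $\rho$ identifies them at every budget. So budgeted similarity proves strictly more equivalences, even in a principal example of [1].

## 7. Scope

Theorems 1(a) and 2 allow algebraic effects. Theorems 3 and 4 allow divergence only. Some restriction on effects is unavoidable: with nondeterminism, applicative bisimilarity fails to be fully abstract even without grades [11].
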